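\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\half}{\tfrac12}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{Kloosterman fractions and the mock theta function $f(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F67, 11L05, 11P82}

\begin{document}

\begin{abstract}
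Let $R(n,N)$ be the error made by keeping $N$ terms of the Andrews--Dragonette series for the $n$th coefficient of Ramanujan's mock theta function $f(q)$. Ahlgren and Dunn showed that $R(n,\gamma\sqrt n)\ll n^{-1/147+\ep}$ when $24n-1$ is squarefree. We prove that $R(n,\gamma\sqrt n)\ll n^{-7/114+\ep}$ for every $n$. We also prove the conjectured bound $n^{-1/4+\ep}$ for almost all $n$, and show that the exponent $1/4$ is best possible.

The pointwise result is stronger than what the Weyl bound for quadratic twists of $L$-functions provides. It rests on a first moment estimate for these twists, which we reduce to trilinear forms with Kloosterman fractions. We obtain the same saving in Rademacher's formula for the partition function, improving a theorem of Andersen and Wu.
\end{abstract}

\maketitle

\section{Introduction}

Consider Ramanujan's third order mock theta function
\[
f(q)=1+\sum_{n\ge1}\alpha(n)q^n=1+\sum_{n\ge1}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2}.
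\]
The integer $\alpha(n)$ is the excess of the partitions of $n$ with even rank over those with odd rank. Throughout the paper we write $D=24n-1$ and $e(x)=e^{2\pi ix}$. With $s(x,c)$ the Dedekind sum, put
\[
A_c(n)=\sums_{x\bmod c}e^{\pi is(x,c)}e\Bigl(-\frac{xn}c\Bigr),\qquad
\cA_c(n)=(-1)^{\lfloor\frac{c+1}2\rfloor}A_{2c}\Bigl(n-\frac{c(1+(-1)^c)}4\Bigr).
\]
Following asymptotic results of Dragonette \cite{Dr} and Andrews \cite{An}, Bringmann and Ono \cite{BO} established the exact formula
\begin{equation}\label{exact}
\alpha(n)=\frac{\pi}{D^{1/4}}\sum_{c\ge1}\frac{\cA_c(n)}cI_{\frac12}\Bigl(\frac{\pi\sqrt D}{12c}\Bigr).
\end{equation}
Let $R(n,N)$ denote the contribution of the terms with $c>N$.

Andrews' theorem says that $R(n,\sqrt n)\ll n^\ep$. Ahlgren and Dunn \cite{AD} proved that
\[
R(n,\gamma\sqrt n)\ll_{\gamma,\ep}n^{-\frac1{147}+\ep}
\]
for squarefree $D$, and Sun \cite{Su} removed this hypothesis. In the parallel problem for the partition function, Andersen and Wu \cite{AW} reached the saving $\frac1{36}$ by means of a subconvexity bound of Weyl strength. Our main result is the following.

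\begin{theorem}\label{main}
Let $\gamma>0$ and $\ep>0$. For every $n\ge1$ we have
\[
R(n,\gamma\sqrt n)\ll_{\gamma,\ep}n^{-\frac7{114}+\ep}.
\]
\end{theorem}

By \eqref{RW} below, the same error term holds in the formula \cite[Theorem 1.3]{AD} for $\alpha(n)$ as a sum over quadratic points.

As noted in \cite{AD}, a conjecture of Linnik--Selberg type predicts the exponent $-\frac14$. We do not prove this for every $n$. We can, however, prove it in mean square and show that it is optimal.

\begin{theorem}\label{mean}
For all $\gamma>0$ and $\ep>0$ we have
\[
\sum_{n\le X}|R(n,\gamma\sqrt n)|^2\ll_{\gamma,\ep}X^{\frac12+\ep}.
\]
In particular, if $0<\delta<\frac14$, then $|R(n,\gamma\sqrt n)|\le n^{-1/4+\delta}$ for all but $O_{\gamma,\ep}(X^{1-2\delta+\ep})$ integers $n\le X$. On the other hand, there are values of $\gamma$ for which the sum is not $o(X^{1/2})$.
\end{theorem}

Our argument also applies to Rademacher's series for $p(n)$. Define $R_p(n,N)$ by
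\[
p(n)=\frac{2\pi}{D^{3/4}}\sum_{c\le N}\frac{A_c(n)}cI_{\frac32}\Bigl(\frac{\pi\sqrt D}{6c}\Bigr)+R_p(n,N).
\]
Folsom and Masri \cite{FM} found the first bound of the shape $n^{-1/2-\delta}$ for this remainder. The savings $\frac1{168}$, $\frac1{147}$ and $\frac1{36}$ were then obtained in \cite{AA}, \cite{AD} and \cite{AW}.

\begin{theorem}\label{part}
Let $\gamma>0$ and $\ep>0$. For every $n\ge1$ we have
\[
R_p(n,\gamma\sqrt n)\ll_{\gamma,\ep}n^{-\frac12-\frac7{114}+\ep}.
\]
\end{theorem}

Like Folsom and Masri \cite{FM,Ma}, we view the remainder as a sum over Heegner points on $X_0(6)$. If $d$ is the squarefree part of $D$, this leads to the sum $\cM_d(T)$ of the central values $L(\half,u\times\chi_{-d})$ over Maass forms $u$ with spectral parameter at most $T$. The Weyl bound \cite{CI,Y1,AW} gives $\cM_d(T)\ll d^{1/3+\ep}T^{2+\ep}$, and with an optimal smoothing this yields the saving $\frac1{18}$. To go further we must beat the Weyl bound on average over rather few forms. Theorem~\ref{moment} states that
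\[
\cM_d(T)\ll d^{\frac9{22}+\ep}T^{\frac3{11}}\qquad(1\le T\le d^{\frac1{14}}),
\]
which does so as soon as $T>d^{5/114}$.

The proof of this estimate begins with Iwaniec's idea \cite{Iw1} of raising the level and averaging over it, which was also used in \cite{Du,AA,AD}. We apply it in weight zero instead of half-integral weight. This produces fractions $e(d\bar a/b)$ in which the whole level divides $a$, and we choose levels which can be factored at will. In the decisive ranges we then use Young's large sieve for rationals \cite{Y2}, and a differencing argument followed by the classical large sieve.

Section~\ref{back} collects the facts which we need about Maass forms, and Section~\ref{heeg} bounds a smoothed remainder in terms of central values. The estimates for Kloosterman fractions are in Section~\ref{frac}, and we apply them to $\cM_d(T)$ in Section~\ref{mom}. Theorems~\ref{main} and~\ref{part} are proved in Section~\ref{end}, and Theorem~\ref{mean} in Section~\ref{msq}.

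Implied constants may depend on $\ep$, on fixed smooth functions, on the auxiliary integers $I$ and $J$, and (unless we say otherwise) on $\gamma$. We write $X\lle Y$ if $X\ll Z^\ep Y$ for every $\ep>0$, where $Z\ge2$ is the largest size parameter in the statement at hand. A star restricts a sum to reduced residues or to primitive characters.

\section{Background}\label{back}

Let $u$ be a Maass newform of weight zero, trivial character and squarefree level $N_u$, normalized by
\[
u(\tau)=\sum_{m\ne0}\lambda_u(m)\sqrt y\,K_{it_u}(2\pi|m|y)e(mx),\qquad\lambda_u(1)=1,\quad\tau=x+iy.
\]
Kim and Sarnak \cite{KS} proved that $\lambda_u(m)\ll|m|^{7/64+\ep}$ and $|\operatorname{Im}t_u|\le\frac7{64}$. Let $N$ be a squarefree multiple of $N_u$, and let $\xi$ be a multiplicative function on the divisors of $N/N_u$ with values $\pm1$. The functions
\[
u_\xi(\tau)=\sum_{m\mid N/N_u}\xi(m)u(m\tau)
\]
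are eigenfunctions of the Atkin--Lehner involutions. As $u$ and $\xi$ vary, they form an orthogonal basis for the cusp forms of level $N$. Taking the norm of $u$ at level $N_u$, we have
\begin{equation}\label{norm}
\|u_\xi\|^2=\|u\|^2\prod_{p\mid N/N_u}2\bigl(p+1+\xi(p)\sqrt p\,\lambda_u(p)\bigr).
\end{equation}
The Eisenstein series of level $N$ are linear combinations of the functions $E(m\tau,s)$ with $m\mid N$, where $E$ has level one.

Let $\cF$ be the set of newforms of level dividing $6$. By \cite{HL,Iw2}, for $u\in\cF$ we have
\begin{equation}\label{HL}
(1+|t_u|)^{-\ep}\ll\cosh(\pi t_u)\|u\|^2\asymp L(1,\operatorname{sym}^2u)\ll(1+|t_u|)^\ep.
\end{equation}

From now on $d\equiv23\pmod{24}$ is positive and squarefree, and $\chi=\chi_{-d}=\left(\frac{-d}\cdot\right)$. By Guo's theorem \cite{Gu}, the values $L(\half,u)$ and $L(\half,u\times\chi)$ are non-negative for every newform $u$ as above. Put
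\[
\cM_d(T)=\sum_{u\in\cF,\ |t_u|\le T}L(\half,u\times\chi),\qquad T\ge1.
\]
Extending work of Conrey and Iwaniec \cite{CI} and of Young \cite{Y1}, Andersen and Wu \cite{AW} bounded the corresponding sum of cubes by $O((dT^2)^{1+\ep})$. As in \cite[\S2]{AW}, H\"older's inequality then gives
\begin{equation}\label{weyl}
\cM_d(T)\lle d^{1/3}T^2.
\end{equation}
The approximate functional equation and the spectral large sieve give the standard bound
\begin{equation}\label{untw}
\sum_{u\in\cF,\ |t_u|\le T}L(\half,u)\lle T^2.
\end{equation}

\section{Heegner points and a smoothed remainder}\label{heeg}

For $c\ge1$ define
\[
W_c^\pm=\sum_{\substack{b\bmod12c\\b^2\equiv-D\ (24c)}}\Bigl(\frac{\pm12}b\Bigr)e\Bigl(-\frac b{12c}\Bigr),\qquad y_c=\frac{\sqrt D}{12c}.
\]
Selberg's formula \cite{Wh} reads $A_c(n)=\sqrt{c/12}\,W_c^+$. By \cite[Lemma 3.1 and Proposition 9.1]{AD}, we have $\cA_c(n)=-i\sqrt{c/6}\,W_{2c}^-$, and $W_c^-=0$ for odd $c$. Hence
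\begin{equation}\label{RW}
R(n,N)=\frac{-2i}{\sqrt D}\sum_{c>2N}W_c^-\sinh(2\pi y_c),\qquad
R_p(n,N)=\frac{2\pi}D\sum_{c>N}W_c^+\sqrt{y_c}\,I_{\frac32}(2\pi y_c).
\end{equation}
Lehmer's bound $A_c(n)\ll c^{1/2+\ep}$ \cite{Le} shows that, uniformly in $n$,
\begin{equation}\label{lehmer}
W_c^\pm\ll c^\ep.
\end{equation}

We write either summand in \eqref{RW} as $W_c\Phi(y_c)$. The function $\Phi$ is smooth on $[0,\infty)$ and vanishes at $0$. Fix a smooth non-decreasing function $\eta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $C\asymp\sqrt D$ and $\Delta\ge1$ set
\[
\cT(C,\Delta)=\sum_{c\ge1}W_c\Phi(y_c)\,\eta\Bigl(\Delta\Bigl(\frac cC-1\Bigr)\Bigr).
\]

\begin{proposition}\label{spec}
Write $D=dw^2$ with $d$ squarefree. For every $J\ge1$ we have
\[
\cT(C,\Delta)\ll d^{\frac14}w^{\frac58}\sum_{u\in\cF}
\frac{L(\half,u)^{1/2}L(\half,u\times\chi)^{1/2}}{(1+|t_u|)^{3/2-\ep}(1+|t_u|/\Delta)^J}.
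\]
\end{proposition}

\begin{proof}
Let $\rho$ be a unit modulo $12$. Consider the positive definite forms $Q=[a,b,c]$ of discriminant $-D$ with $6\mid a$ and $b\equiv\rho\pmod{12}$, and let $\tau_Q=(-b+i\sqrt D)/2a$. If $F$ is $\Gamma_0(6)$-invariant, let $\cW_{D,\rho}(F)$ be the sum of $F(\tau_Q)$ over the $\Gamma_0(6)$-classes of such forms. We need three known facts.

First, if $\ell m\mid6$, then $\tau\mapsto m\tau$ maps these classes bijectively to the $\Gamma_0(\ell)$-classes of forms of discriminant $-D$ with $\ell\mid a$ and $b\equiv\rho\pmod{2\ell}$ \cite[\S I.1]{GKZ}. Taking $\ell=1$, we see that $\cW_{D,\rho}(F)$ does not depend on $\rho$ when $F$ is constant or an Eisenstein series.

Second, the action of the Hecke operators on Heegner divisors \cite[\S I.1]{GKZ} gives
\[
\cW_{D,w\rho}(u_\xi)=\cW_{d,\rho}(u_\xi)\sqrt w\sum_{m\mid w}\frac{\mu(m)\chi(m)}{\sqrt m}\lambda_u\Bigl(\frac wm\Bigr)\ll w^{\frac58}|\cW_{d,\rho}(u_\xi)|.
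\]

Third, $2$ and $3$ split in $\mathbb Q(\sqrt{-d})$. For $u\in\cF$ and $mN_u\mid6$, the first fact and the formula of Waldspurger and Zhang (\cite{Wa,Zh}; see also \cite{CST} and \cite[\S3]{LMY}) therefore give
\[
\frac{|\cW_{d,\rho}(u(m\,\cdot))|^2}{\|u\|^2}\ll\sqrt d\;\frac{L(\half,u)L(\half,u\times\chi)}{L(1,\operatorname{sym}^2u)}.
\]

Now let $y_*=\sqrt D/(12C)\asymp1$, and for large $Z$ put
\[
\phi(y)=\Phi(y)\,\eta\bigl(\Delta(y_*/y-1)\bigr)\,\eta(Zy-1),\qquad
F(\tau)=\sum_{g\in\Gamma_\infty\backslash\Gamma_0(6)}\phi(\operatorname{Im}g\tau)\,e(\operatorname{Re}g\tau).
\]
Then $F$ is smooth and compactly supported modulo $\Gamma_0(6)$, and
\begin{equation}\label{unfold}
\sum_cW_c\phi(y_c)=\sums_{\rho\bmod12}\Bigl(\frac{\pm12}\rho\Bigr)\cW_{D,\rho}(F).
\end{equation}
Since the series in \eqref{RW} converge, partial summation shows that the left side tends to $\cT(C,\Delta)$ as $Z\to\infty$.

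Insert the spectral expansion of $F$ in \eqref{unfold}. By the first fact only cusp forms contribute, and unfolding gives $\langle F,u_\xi\rangle=\int_0^\infty\phi(y)K_{it_u}(2\pi y)y^{-3/2}\,dy$. In view of the other two facts, \eqref{norm} and \eqref{HL}, it remains to show that, uniformly in $Z$,
\begin{equation}\label{kint}
\cosh(\pi t)^{\frac12}\int_0^\infty\phi(y)K_{it}(2\pi y)\frac{dy}{y^{3/2}}\ll(1+|t|)^{-\frac32}\Bigl(1+\frac{|t|}\Delta\Bigr)^{-J}\qquad(t=t_u).
\end{equation}
If $|t|\le1$, this follows from $\phi(y)\ll y$ and $K_{it}(2\pi y)\ll y^{-1/3}$. Otherwise $t$ is real, and the power series for $I_{\pm it}$ give
\[
\cosh(\pi t)^{\frac12}K_{it}(2\pi y)=\sum_\pm\sum_{m\ge0}c_m^\pm\,y^{2m\pm it},\qquad c_m^\pm\ll\frac{\pi^{2m}}{|t|^{1/2}\,m!^2}.
\]
For $j\ge1$ we have $\int|(y\partial_y)^j\phi|\,y^{-3/2}\,dy\ll_j\Delta^{j-1}$. Integrating each term by parts $j$ times, we bound the left side of \eqref{kint} by $O_j(|t|^{-1/2-j}\Delta^{j-1})$. The cases $j=1$ and $j=J+1$ give \eqref{kint}.
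\end{proof}

\section{Four estimates for Kloosterman fractions}\label{frac}

Let $\vartheta\ne0$ be an integer and let $K,L,B\gg1$. Let $\kappa_k$, $\varrho_r$ and $\beta_b$ be supported on positive integers $k\asymp K$, $r\asymp L$ and $b\asymp B$ which are coprime to $\vartheta$. We assume that $|\kappa_k|,|\varrho_r|\le1$ and that $\kappa$ is supported on squarefree integers. Put
\[
\cS=\sum_{(kr,b)=1}\kappa_k\varrho_r\beta_b\,e\Bigl(\frac{\vartheta\,\overline{kr}}b\Bigr),\qquad A=KL,\qquad U=1+\frac{|\vartheta|}{AB}.
\]
We measure the saving over the trivial bound by
\begin{equation}\label{Edef}
E=\frac{|\cS|}{AB^{1/2}\|\beta\|},\qquad\|\beta\|^2=\sum_b|\beta_b|^2.
\end{equation}

\begin{proposition}\label{four}
We have
\begin{align}
E^2&\lle\frac BA+\frac KA+\frac1{BK}+\frac1{B^2},\label{Ea}\\
E^4&\lle\frac B{AK}+\frac{K^2}{AB}+\frac1{K^2}+\frac K{B^2},\label{Eb}\\
E^2&\lle\frac1K+\frac{(AKU)^{1/2}}B,\label{Ec}\\
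E^2&\lle\frac A{BK}+\frac{K^{3/2}U^{1/2}}A+\frac1{KU^{1/4}}.\label{Ed}
\end{align}
\end{proposition}

Bounds which require no factorization of the variables are known \cite{DFI,BC,Pa}, but they save too little for our purpose. The estimate \eqref{Ec} is essentially the argument of \cite{Iw1}. In \eqref{Eb} we average a moment of a sum of reciprocals over the modulus, as in \cite{Ir}, and bound it with Young's inequality. The proof of \eqref{Ed} combines Heath-Brown's $q$-analogue of van der Corput differencing \cite{HB1} with a switch to the complementary divisor, as in \cite{DFI,CIS}.

\subsection{Two large sieve inequalities}

Young \cite[Theorem 1.3]{Y2} proved that if $c_{m,n}$ is supported on coprime positive integers with $mn\le Z$, then
\begin{equation}\label{young}
\sum_{f\le F}\ \sums_{\psi\bmod f}\Bigl|\sum_{m,n}c_{m,n}\psi(m)\overline{\psi(n)}\Bigr|^2\lle(F^2+Z)\sum_{m,n}|c_{m,n}|^2.
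\end{equation}

\begin{lemma}\label{recip}
Let $z_k$ be supported on $1\le k\ll K$, with $|z_k|\le1$. For $\ell\in\{1,2\}$ we have
\[
\sum_{b\le B}\ \sums_{x\bmod b}\Bigl|\sum_{(k,b)=1}z_k\,e\Bigl(\frac{x\bar k}b\Bigr)\Bigr|^{2\ell}\lle(B^2+K^{2\ell-1})K^\ell.
\]
\end{lemma}

\begin{proof}
We first claim that, for $c_{m,n}$ as in \eqref{young},
\begin{equation}\label{youngadd}
\sum_{b\le B}\ \sums_{x\bmod b}\Bigl|\sum_{(n,b)=1}c_{m,n}\,e\Bigl(\frac{xm\bar n}b\Bigr)\Bigr|^2\lle(B^2+Z)\sum_{m,n}|c_{m,n}|^2.
\end{equation}
Split the inner sum according to $g=(m,b)$, and apply Cauchy's inequality to the sum over $g$. With $b=gb'$, the sum over $x$ is then at most $g$ times the sum over reduced residues modulo $b'$. We apply Parseval's identity on this group. A character modulo $b'=fs$ of conductor $f$ has Gauss sum of modulus at most $\sqrt f$, and $f/\varphi(b')\lle1/s$. So the left side of \eqref{youngadd} is
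\[
\lle\sum_{gs\le B}\frac gs\sum_{f\le B/gs}\ \sums_{\psi\bmod f}\Bigl|\sum_{\substack{g\mid m\\(mn/g,\,s)=1}}c_{m,n}\psi(m/g)\overline{\psi(n)}\Bigr|^2
\lle\sum_{gs\le B}\frac gs\Bigl(\frac{B^2}{g^2}+\frac Zg\Bigr)\sum_{g\mid m}|c_{m,n}|^2,
\]
which proves the claim.

The case $\ell=1$ of the lemma is immediate. For $\ell=2$, square the sum over $k$ and write the two variables as $jk_1$ and $jk_2$ with $(k_1,k_2)=1$. For fixed $j$ only moduli coprime to $j$ occur, and $\bar j$ can be absorbed into $x$. The fraction $(k_1+k_2)/(k_1k_2)$ is reduced and determines $\{k_1,k_2\}$. By \eqref{youngadd}, the terms with a given $j$ have square sum $\lle(B^2+K^3)K^2/j^2$ over $b$ and $x$. We sum over $j$ by Minkowski's inequality.
\end{proof}

\begin{lemma}\label{hybrid}
Put $\cB(\psi,\theta,t)=\sum_b\beta_b\psi(b)e(b\theta)b^{it}$. For $F,Q,Z,\Lambda\gg1$ we have
\begin{multline*}
\iint_{\R^2}\sum_{\substack{f\le F,\ q\le Q\\(f,q)=1}}\ \sums_{\psi\bmod f}\ \sums_{j\bmod q}\Bigl|\cB\Bigl(\psi,\frac jq+\theta,t\Bigr)\Bigr|^2\frac{\Lambda\,d\theta}{(1+\Lambda|\theta|)^2}\,\frac{dt}{(1+|t|/Z)^2}\\
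\lle\bigl(F^2Q^2Z+\min(B,\Lambda Z)\bigr)\|\beta\|^2.
\end{multline*}
\end{lemma}

\begin{proof}
By means of Gauss sums, the sum over $\psi$ is at most the corresponding sum over the additive characters $e(bx/f)$ with $(x,f)=1$. Since $(f,q)=1$, the points $j/q+x/f$ are Farey fractions of order $FQ$, and each occurs $\lle1$ times.

For fixed $\theta$, Gallagher's lemma \cite[Theorem 1]{Ga} and the additive large sieve bound the integral over any $t$-interval of length $Z$ by $\lle(F^2Q^2Z+B)\|\beta\|^2$. This gives the bound with $B$.

On the other hand, the translates of $\Lambda(1+\Lambda|\theta|)^{-2}$ by all fractions of denominator at most $FQ$ have sum $O(\Lambda+F^2Q^2)$. So for fixed $t$, Parseval's identity bounds the integral over $\theta$ by $\lle(\Lambda+F^2Q^2)\|\beta\|^2$. This gives the bound with $\Lambda Z$.
\end{proof}

\subsection{Proof of \eqref{Ea} and \eqref{Eb}}

Write $\cS=\sum_b\beta_b\cS_b$, where $b\asymp B$ is coprime to $\vartheta$. As $k$ varies, $\vartheta\bar k$ meets each reduced class modulo $b$ at most $O(1+K/B)$ times. Cauchy's inequality in $k$ and Lemma~\ref{recip} with $\ell=1$, applied to $\varrho$, give
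\[
\sum_b|\cS_b|^2\lle K(1+K/B)(B^2+L)L.
\]
This implies \eqref{Ea}. Similarly, H\"older's inequality in $r$ and the case $\ell=2$, applied to $\kappa$, give
\[
\sum_b|\cS_b|^4\lle L^3(1+L/B)(B^2+K^3)K^2.
\]
Since $|\cS|^4\ll B\|\beta\|^4\sum_b|\cS_b|^4$, we obtain \eqref{Eb}.

\subsection{Proof of \eqref{Ec}}

Here and in the next subsection, $\Omega\ge0$ is a smooth function with compact support in $(0,\infty)$ which equals $1$ on a sufficiently large interval. We apply Cauchy's inequality in $r$ and $b$, followed by the reciprocity relation $\bar q/b+\bar b/q\equiv1/(qb)\pmod1$. This gives
\[
|\cS|^2\ll L\|\beta\|^2\sum_{r,k_1,k_2}\Bigl|\sum_{(b,q)=1}\Omega\Bigl(\frac bB\Bigr)e\Bigl(-\frac{s\bar b}q+\frac s{qb}\Bigr)\Bigr|,
\]
where $q=rk_1k_2\asymp AK$ is coprime to $\vartheta$ and $s=\vartheta(k_2-k_1)$. The terms with $k_1=k_2$ contribute $O(1/K)$ to $E^2$.

Suppose that $k_1\ne k_2$, and put $Z=1+|s|/(qB)\ll U$. By Poisson summation, the inner sum equals
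\[
\frac1q\sum_{j\in\mathbb Z}S(-s,j;q)\int\Omega\Bigl(\frac xB\Bigr)e\Bigl(\frac s{qx}-\frac{jx}q\Bigr)dx,
\]
where $S$ is the classical Kloosterman sum. The integral is $O(BZ^{-1/2})$ by the second derivative test. It is $O(B(B|j|/q)^{-3})$ once $|j|$ exceeds a large multiple of $qZ/B$. By Weil's bound, the terms with $j\ne0$ contribute $\lle(qZ)^{1/2}$. The term $j=0$ is $\ll B(s,q)/q\ll B/A\ll B/K$. This proves \eqref{Ec}.

\subsection{Proof of \eqref{Ed}}

Throughout, $k\asymp K$ is squarefree and coprime to $\vartheta$. Suppose that $b_1\equiv b_2\pmod r$ and $(b_1b_2,k)=1$. Put $h=(b_1-b_2)/r$ and
\[
\cK(b_1,b_2)=e\Bigl(\frac{\vartheta h\,\overline{b_1b_2}}k-\frac{\vartheta h}{kb_1b_2}\Bigr).
\]
If also $(b_1b_2,r)=1$, then reciprocity shows that $\cK(b_1,b_2)=e(\vartheta\overline{kr}/b_1-\vartheta\overline{kr}/b_2)$. In every case $\cK(b_1,b_2)\cK(b_2,b_3)=\cK(b_1,b_3)$, because $(b_1-b_2)b_3+(b_2-b_3)b_1=(b_1-b_3)b_2$. Hence $\cK$ is positive semidefinite on every class modulo $r$, reduced or not.

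Split the sum over $b$ in $\cS$ into classes modulo $r$, and apply Cauchy's inequality in $k$, $r$ and the class. By positivity we may include the non-reduced classes, so that
\[
|\cS|^2\ll KL^2\sum_k\sum_r\Omega\Bigl(\frac rL\Bigr)\sum_{\substack{b_1\equiv b_2\ (r)\\(b_1b_2,k)=1}}\beta_{b_1}\overline{\beta_{b_2}}\,\cK(b_1,b_2).
\]
When $b_1\ne b_2$ we sum over $h$ in place of $r$. Thus
\begin{equation}\label{switch}
|\cS|^2\ll KL^2\Bigl(KL\|\beta\|^2+\sum_H\cO_H\Bigr),
\end{equation}
where $H$ runs over powers of two with $1\le H\ll B/L$, and
\[
\cO_H=\sum_k\sum_{H\le|h|<2H}\Bigl|\sum_{\substack{b_1\equiv b_2\ (h)\\(b_1b_2,k)=1}}\beta_{b_1}\overline{\beta_{b_2}}\,\Omega\Bigl(\frac{b_1-b_2}{hL}\Bigr)e\Bigl(\frac{\vartheta h\,\overline{b_1b_2}}k-\frac{\vartheta h}{kb_1b_2}\Bigr)\Bigr|.
\]
Put $\Lambda=HL$ and $Z=1+|\vartheta|H/(KB^2)=1+(U-1)\Lambda/B$. Since $\Lambda\ll B$, we have
\begin{equation}\label{ZU}
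U\Lambda/B\ll Z\ll U.
\end{equation}
We separate $b_1$ from $b_2$ in four steps.
\begin{enumerate}
\item The congruence is detected by $|h|^{-1}\sum_{q\mid h}\sum^*_{j\bmod q}e(j(b_1-b_2)/q)$.
\item By Fourier inversion, the factor $\Omega$ is the integral of $e(\theta(b_1-b_2))$ against a function of size $O(\Lambda(1+\Lambda|\theta|)^{-2})$.
\item By Mellin inversion with a smooth cutoff to $b_1b_2\asymp B^2$, the factor $e(-\vartheta h/(kb_1b_2))$ is the integral of $(b_1b_2)^{it}$ against a function of size $O(Z^{-1/2}(1+|t|/Z)^{-2})$. This bound comes from the second derivative test for $|t|\ll Z$, and from integration by parts for larger $|t|$.
\item We have
\[
e\Bigl(\frac{\vartheta h\,\overline{b_1b_2}}k\Bigr)=\frac1{\varphi(k)}\sum_{\psi\bmod k}\psi(b_1b_2)\sums_{x\bmod k}\psi(x)e\Bigl(\frac{\vartheta hx}k\Bigr).
\]
Let $\psi$ have conductor $f$, and write $k=fs$. As $k$ is squarefree, the sum over $x$ factors into a Gauss sum modulo $f$ and a Ramanujan sum modulo $s$. It vanishes unless $(h,f)=1$, and its modulus is at most $\sqrt f\,(h,s)$.
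\end{enumerate}
The majorants in (2) and (3) do not depend on $h$ or $k$. Moreover $(q,f)=1$ in every term which survives, and
\[
\frac{\sqrt f}{\varphi(k)}\lle\frac1{\sqrt{Ks}},\qquad\sum_{\substack{H\le|h|<2H\\q\mid h}}\frac{(h,s)}{|h|}\lle\frac{(q,s)}q\le\min\Bigl(1,\frac sq\Bigr).
\]
Fix $s$, absorb the condition $(b,s)=1$ into the coefficients, and restrict $q$ to a dyadic range $q\asymp Q\ll H$. Cauchy's inequality and Lemma~\ref{hybrid} with $F\asymp K/s$ give
\begin{align*}
\cO_H&\lle\max_{Q\ll H}\sum_{s\ll K}\frac{\min(1,s/Q)}{\sqrt{KsZ}}\Bigl(\frac{K^2Q^2Z}{s^2}+\min(B,\Lambda Z)\Bigr)\|\beta\|^2\\
&\ll\bigl(HK^{\frac32}Z^{\frac12}+\min(BZ^{-\frac12},\Lambda Z^{\frac12})\bigr)\|\beta\|^2.
\end{align*}
By \eqref{ZU}, the last minimum is $\ll B\min(Z^{-1/2},Z^{3/2}/U)\le BU^{-1/4}$. Inserting this in \eqref{switch}, we find that
\[
E^2\lle\frac LB+\frac{(KU)^{1/2}}L+\frac1{KU^{1/4}}.
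\]
This is \eqref{Ed}, and Proposition~\ref{four} is proved.\qed

\section{An average estimate for central values}\label{mom}

\begin{theorem}\label{moment}
If $d\equiv23\pmod{24}$ is squarefree and $1\le T\le d^{1/14}$, then
\[
\cM_d(T)\ll d^{\frac9{22}+\ep}T^{\frac3{11}}.
\]
\end{theorem}

In the proof we may suppose that $d$ is large. We fix integers $I$ and $J$ which are large in terms of $\ep$.

\subsection{The test function}

Let
\[
h(t)=\frac{T^{1-2J}e^{-t^2/T^2}}{t\tanh\pi t}\prod_{j=0}^{J-1}(t^2+j^2),\qquad
\Psi(v)=\frac1{\pi^2}\int_\R h(t)\,t\tanh(\pi t)\,e^{2itv}\,dt.
\]
The function $h$ is even and holomorphic for $|\operatorname{Im}t|<1$, and it is positive on $\R\cup i[-\frac14,\frac14]$. We have $h(t)\gg1$ for real $t$ with $T/2\le|t|\le T$. When $T=1$, the same holds for all spectral parameters with $|t|\le1$. By a dyadic decomposition, it is enough to prove the bound of the theorem for
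\[
\cM^*=\sum_{u\in\cF,\ |t_u|\le T}h(t_u)L(\half,u\times\chi).
\]

The transform has the shape $\Psi(v)=T^2p(Tv)e^{-T^2v^2}$, where $p$ is an even polynomial of degree $2J$ with bounded coefficients. By Fourier inversion, $\int\Psi(v)e^{2jv}\,dv=0$ for integers $|j|<J$. Therefore
\begin{equation}\label{vanish}
\int_\R\Psi(v)\cosh^{2j}v\,dv=\int_\R\Psi(v)\sinh^{2j}v\,dv=0\qquad(0\le j<J).
\end{equation}
For real $y\ne0$ define, with the principal square root,
\[
G(y)=\Bigl(\frac2{iy}\Bigr)^{\frac12}\int_\R\Psi(v)\,e\Bigl(\frac{\sinh^2v}y\Bigr)dv.
\]

\begin{lemma}\label{Gbound}
For $0\le j\le2$ we have $y^jG^{(j)}(y)\ll T^2(1+T^2|y|)^{-J}$.
\end{lemma}

\begin{proof}
Suppose that $T^2|y|\ge1$. By \eqref{vanish} we may subtract from the exponential its Taylor polynomial of degree $J-1$. This gives
\[
y^jG^{(j)}(y)\ll|y|^{-\frac12-J}\int_\R|\Psi(v)|\sinh^{2J}v\,dv\ll T^2(T^2|y|)^{-J}.
\]
Now suppose that $T^2|y|\le1$. Put $x=\sinh v$ and $\Psi_1(x)=\Psi(v)/\cosh v$. Then $\|\Psi_1^{(m)}\|_1\ll_mT^{1+m}$, so $\widehat{\Psi_1}(\xi)\ll T(1+|\xi|/T)^{-6}$. By Fresnel's integral, $G(y)=\int\widehat{\Psi_1}(\xi)e(-y\xi^2/4)\,d\xi$. Hence $G^{(j)}(y)\ll T^{2+2j}$.
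\end{proof}

\subsection{The first moment in level $N$}

Define
\[
C(m,c)=e\Bigl(\frac d{cm}\Bigr)\sums_{\substack{x\bmod c\\c\,\mid\,xd+m}}\chi\Bigl(\frac{xd+m}c\Bigr)e\Bigl(\frac{\bar x}c\Bigr).
\]
The sum has at most $(c,d)$ terms.

\begin{proposition}\label{first}
Let $N$ be a squarefree multiple of $6$ with $(N,d)=1$, and let $\tau(\chi)$ be the Gauss sum. Then
\[
\frac{\cM^*}N\lle\Psi(0)+\frac{\tau(\chi)}d\sum_{\substack{c>0\\N\mid c}}\ \sum_{m\ne0}C(m,c)\,G\Bigl(\frac{cm}d\Bigr),
\]
the right side being real and non-negative.
\end{proposition}

\begin{proof}
Let $\rho_j(m)$ be the coefficients of an orthonormal basis of Maass cusp forms of level $N$. Kuznetsov's formula \cite[Theorem 16.3]{IK} states that
\[
\sum_j\frac{\overline{\rho_j(1)}\rho_j(m)}{\cosh\pi t_j}h(t_j)+(\text{Eis})=\delta_{m,1}\Psi(0)+\sum_{N\mid c}\frac{S(m,1;c)}cH\Bigl(\frac{4\pi\sqrt m}c\Bigr).
\]
Here (Eis) is the analogous integral over the continuous spectrum. By the Mehler--Sonine integral for $J_{2it}-J_{-2it}$,
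\[
H(x)=\frac{2i}\pi\int_\R J_{2it}(x)\frac{t\,h(t)}{\cosh\pi t}\,dt=2\int_\R\Psi(v)\cos(x\cosh v)\,dv.
\]
By \eqref{vanish} we have $H(x)\ll_Tx^{2J}$. We multiply the formula by $\chi(m)m^{-1/2}e^{-2\pi\delta m}$, sum over $m\ge1$, and let $\delta\to0^+$.

\emph{The spectral side.} We use the basis $u_\xi/\|u_\xi\|$. The Dirichlet series of $u_\xi$ twisted by $\chi$ is
\[
L(s,u\times\chi)\prod_{p\mid N/N_u}\bigl(1+\xi(p)\chi(p)p^{\frac12-s}\bigr).
\]
It is entire. By Mellin inversion, the sum over $m$ equals its value at $s=\frac12$ up to an error $O_{d,N}(\delta^{1/2}(1+|t_u|)^{O(1)})$. Thus the cuspidal part tends to
\begin{equation}\label{cusp}
\sum_{u,\xi}\frac{h(t_u)L(\half,u\times\chi)}{\cosh(\pi t_u)\|u_\xi\|^2}\prod_{p\mid N/N_u}\bigl(1+\xi(p)\chi(p)\bigr),
\end{equation}
and every term is non-negative.

The Atkin--Lehner involutions permute the Eisenstein series of the various cusps simply transitively. So a unitary change of basis replaces these series by scalar multiples of the functions $\sum_{m\mid N}\xi(m)E(m\tau,\frac12+it)$. The same computation then applies, with $|L(\half+it,\chi)|^2$ in place of $L(\half,u\times\chi)$. Hence (Eis) also has a non-negative limit.

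We keep only the terms of \eqref{cusp} with $u\in\cF$ and $\xi=\chi$. By \eqref{norm} and \eqref{HL}, their sum is $\gg(NT)^{-\ep}\cM^*/N$.

\emph{The geometric side.} Let $F(x)=x^{-1/2}H(4\pi\sqrt x/c)e^{-2\pi\delta x}$ for $x>0$, and $F(x)=0$ otherwise. Opening the Kloosterman sum, we find that
\[
\sum_{r\bmod cd}\chi(r)S(r,1;c)\,e\Bigl(\frac{rm}{cd}\Bigr)=c\,\tau(\chi)\sums_{\substack{x\bmod c\\c\,\mid\,xd+m}}\chi\Bigl(\frac{xd+m}c\Bigr)e\Bigl(\frac{\bar x}c\Bigr).
\]
This vanishes for $m=0$, since $c$ is even and so $c\nmid d$. Poisson summation modulo $cd$ now gives
\[
\frac1c\sum_{r\ge1}\chi(r)S(r,1;c)F(r)=\frac{\tau(\chi)}{cd}\sum_{m\ne0}C(m,c)\,e\Bigl(-\frac d{cm}\Bigr)\widehat F\Bigl(\frac m{cd}\Bigr),
\]
where $\widehat F(\xi)=\int F(x)e(-\xi x)\,dx$. Put $z=\delta+i\xi$. After the substitution $x\mapsto x^2$ the integral is Gaussian, and
\[
\widehat F(\xi)=\Bigl(\frac2z\Bigr)^{\frac12}\int_\R\Psi(v)\exp\Bigl(-\frac{2\pi\cosh^2v}{c^2z}\Bigr)dv.
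\]
By \eqref{vanish}, this is $\ll_T|\xi|^{-1/2}(c^2|\xi|)^{-J}$ uniformly in $\delta$. We may therefore pass to the limit term by term in the sum over $c$ and $m$. Since $\cosh^2v=1+\sinh^2v$, the limit of $\widehat F(m/cd)$ is $c\,e(d/cm)\,G(cm/d)$. The proposition follows.
\end{proof}

\subsection{Averaging over the level}

Define $P$ by
\[
P^{11}T^3=d.
\]
The hypothesis $T\le d^{1/14}$ means that $T\le P$, and our goal is $\cM^*\lle d^{1/2}/P$.

Let $\cN$ be the set of integers $6p_1\cdots p_I$, where $p_i\nmid6d$ is a prime with $2^iP^{4/I}<p_i\le2^{i+1}P^{4/I}$. Its elements are squarefree and $\asymp P^4$, and $|\cN|\gg P^4(\log d)^{-I}$. Let $\nu(c)$ be the number of $N\in\cN$ which divide $c$. Summing Proposition~\ref{first} over $\cN$ gives
\[
\cM^*\lle P^4T^2+d^{-\frac12}|\Sigma|,\qquad\Sigma=\sum_{c\ge1}\sum_{m\ne0}\nu(c)\,C(m,c)\,G\Bigl(\frac{cm}d\Bigr).
\]
Since $T\le P$, we have $P^4T^2\le P^{9/2}T^{3/2}=d^{1/2}/P$. It remains to prove that
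\begin{equation}\label{goal}
\Sigma\lle d/P.
\end{equation}

Write $c=qa$ with $q\mid d^\infty$ and $(a,d)=1$, and put $g=(q,d)$. Then $\nu(c)=\nu(a)$, and $C(m,c)=0$ unless $g\mid m$ and $(m,a)=1$. Set
\[
b=\frac{q|m|}g,\qquad\vartheta=\operatorname{sgn}(m)\frac dg,\qquad\text{so that}\quad\frac{cm}d=\frac{ab}\vartheta.
\]
By the Chinese remainder theorem, the modulus $a$ contributes the factor $\chi(a)e(-\vartheta\bar b/a)$ to the sum in $C(m,c)$. Reciprocity combines this with $e(d/cm)=e(\vartheta/ab)$ to give
\[
C(m,c)=\chi(a)\,e\Bigl(\frac{\vartheta\bar a}b\Bigr)\sums_{\substack{x\bmod q\\q\,\mid\,xd+m}}\chi\Bigl(\frac{xd+m}q\Bigr)e\Bigl(\frac{\overline{xa}}q\Bigr).
\]
Expand the last sum, as a function of $a$, in the form $\sum_{\omega\bmod q}\beta_b^\omega\,\omega(a)$. Since $d$ is squarefree, $(q,\vartheta)=1$. A common prime factor of $m$ and $\vartheta$ therefore divides $(xd+m)/q$. Thus $\beta^\omega$ is supported on multiples of $q$ which are coprime to $\vartheta$.

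There are at most $g$ values of $x$, so Parseval's identity gives $\sum_\omega|\beta_b^\omega|^2\le qg/\varphi(q)$. If $b$ is restricted to $[B,2B)$, it follows by Cauchy's inequality that
\begin{equation}\label{betas}
\sum_{\omega\bmod q}\|\beta^\omega\|\le(2gB)^{\frac12}.
\end{equation}

Next write $a=Nr_0$ with $N\in\cN$. We break $\Sigma$ into blocks by fixing $q$ and the sign of $m$, restricting $b$ to a dyadic interval $[B,2B)$, and inserting a smooth dyadic partition of unity $\Omega_0(r_0/A_0)$. Then $a\asymp A:=P^4A_0$. By Lemma~\ref{Gbound}, the blocks with $AB>d^\ep|\vartheta|/T^2$ contribute $O(1)$ in total. The number of remaining blocks is $\lle1$, because there are $\lle1$ integers $q\mid d^\infty$ below $d^2$.

For a remaining block define $V$ and $Y$ by
\begin{equation}\label{VY}
AB=\frac d{T^2V}=\frac{P^{11}T}V,\qquad Y=\frac AB.
\end{equation}
With $U=1+|\vartheta|/(AB)=1+T^2V/g$, we have
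\begin{equation}\label{UV}
1\le g\lle V,\qquad T^2\lle U\lle T^2V.
\end{equation}
By Lemma~\ref{Gbound} and Mellin inversion, on the block $G(ab/\vartheta)$ is the integral of $(ab)^{it}$ against a function of size $O(T^2(1+|t|)^{-2})$. So the block is
\[
\ll T^2\int_\R\ \sum_{\omega\bmod q}|\cS(\omega,t)|\,\frac{dt}{(1+|t|)^2},
\]
where
\[
\cS(\omega,t)=\sum_{N\in\cN}\sum_{r_0}\Omega_0\Bigl(\frac{r_0}{A_0}\Bigr)\chi\omega(Nr_0)(Nr_0)^{it}\sum_{\substack{B\le b<2B\\(b,Nr_0)=1}}\beta_b^\omega\,b^{it}\,e\Bigl(\frac{\vartheta\,\overline{Nr_0}}b\Bigr).
\]
Define $E$ for this sum as in \eqref{Edef}. We will show that
\begin{equation}\label{Egoal}
E\lle(1+|t|)^{\frac12}\,V^{\frac12}P^{-1}.
\end{equation}
By \eqref{betas}, \eqref{VY} and \eqref{UV}, the block is then $\lle T^2AB(gV)^{1/2}/P=(g/V)^{1/2}d/P\lle d/P$. This gives \eqref{goal}.

\subsection{Proof of \eqref{Egoal}}

Suppose first that $B\le P$. For each $b$ write $e(\vartheta\bar a/b)=\sum_{\psi\bmod b}c_\psi\psi(a)$, where $\sum|c_\psi|^2=1$. For each $\psi$, the sums over $N$ and $r_0$ separate. The character $\chi\omega\psi$ modulo $db$ is not principal, since $q\mid b$ and $b<d$.

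Petrow and Young \cite{PY} proved that $L(\half+iv,\chi')\lle(q'(1+|v|))^{1/6}$ for every character $\chi'$ modulo $q'$. By Mellin inversion, the sum over $r_0$ is therefore $\lle(1+|t|)^{1/2}A_0^{1/2}(dB)^{1/6}$. By orthogonality, the sums over $N$ have square sum $\ll(b+P^4)P^4\ll P^8$ over $\psi$. Since $A_0=P^7T/(VB)$, Cauchy's inequality gives
\[
(1+|t|)^{-\frac12}E\lle A_0^{-\frac12}(dB)^{\frac16}=V^{\frac12}B^{\frac23}P^{-\frac53}\le V^{\frac12}P^{-1}.
\]

Now suppose that $B>P$. Given $K\in[1,P^4]$, choose $0\le i\le I$ so that $P^{4i/I}$ is within a factor $P^{4/I}$ of $K$. Put $k=p_1\cdots p_i$ and $r=6p_{i+1}\cdots p_Ir_0$. The coefficient of $r$ is bounded by a divisor function. Hence Proposition~\ref{four} applies with this value of $K$, at the cost of a factor $P^{O(1/I)}$, which is at most $d^\ep$. There are four cases, and in each we use \eqref{VY} and \eqref{UV}.

\smallskip
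\emph{Case 1: $Y\ge P^2$.} Here $A\ge P^3$, and \eqref{Ea} with $K=P$ gives $E^2\lle P^{-2}$.

\smallskip
\emph{Case 2: $(P/T)^{1/2}\le Y\le P^2$.} Take $K=P^4/Y\in[P^2,P^4]$ in \eqref{Eb}. Then
\[
E^4\lle\frac1{P^4}+\frac V{P^3TY^2}+\frac{Y^2}{P^8}+\frac V{P^7T}\lle\frac V{P^4}.
\]

\emph{Case 3: $P^{-1}T^{-1/2}\le Y\le(P/T)^{1/2}$.} Take $K=P^2\max(Y,T^{-1/2})\in[P^{3/2},P^{5/2}]$ in \eqref{Ed}. The first and third terms are $\lle P^{-2}$. Since $A=(P^{11}TY/V)^{1/2}$, the second is
\[
\lle VP^{-\frac52}\max\bigl(T^{\frac12}Y,\ T^{-\frac14}Y^{-\frac12}\bigr)\le VP^{-2}.
\]

\emph{Case 4: $Y\le P^{-1}T^{-1/2}$.} Take $K=P^2$ in \eqref{Ec}. Since $A^{1/2}/B=Y^{3/4}(AB)^{-1/4}$ and $T\le P$,
\[
E^2\lle P^{-2}+(VYT)^{\frac34}P^{-\frac74}\le P^{-2}+V^{\frac34}P^{-\frac52}T^{\frac38}\lle VP^{-2}.
\]

This establishes \eqref{Egoal}, and with it Theorem~\ref{moment}.\qed

\section{Proof of Theorems \ref{main} and \ref{part}}\label{end}

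Let $\sigma=\frac7{114}$. By \eqref{RW}, both theorems follow from the estimate
\begin{equation}\label{final}
D^{-\frac12}\sum_{c>C}W_c\Phi(y_c)\lle D^{-\sigma}\qquad(C\asymp\sqrt D).
\end{equation}
Take $\Delta=D^\sigma$. By \eqref{lehmer}, replacing the sum by $\cT(C,\Delta)$ changes the left side by $\lle D^{-\sigma}$.

We apply Proposition~\ref{spec} with $J$ large, so that the forms with $|t_u|>D^{\sigma+\ep}$ are negligible. Divide the others into ranges $1+|t_u|\asymp T$. By Cauchy's inequality and \eqref{untw}, it suffices to show that
\[
\Xi(T):=w^{-\frac38}d^{-\frac14}T^{-\frac12}\cM_d(T)^{\frac12}\lle D^{-\sigma}\qquad(1\le T\le D^{\sigma+\ep}).
\]
Note that $w^{-3/8}d^{-\sigma}\le D^{-\sigma}$.

If $T\le d^{5/114}$, then \eqref{weyl} gives
\[
\Xi(T)\lle w^{-\frac38}d^{-\frac1{12}}T^{\frac12}\le w^{-\frac38}d^{-\frac1{12}+\frac5{228}}=w^{-\frac38}d^{-\sigma}.
\]
If $d^{5/114}\le T\le d^{1/14}$, then Theorem~\ref{moment} gives
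\[
\Xi(T)\lle w^{-\frac38}d^{-\frac1{22}}T^{-\frac4{11}}\le w^{-\frac38}d^{-\frac1{22}-\frac{10}{627}}=w^{-\frac38}d^{-\sigma}.
\]
Finally, if $T>d^{1/14}$, then $d<D^{14(\sigma+\ep)}\le D^{7/8}$. Using \eqref{weyl} and $w^2=D/d$, we obtain
\[
\Xi(T)\lle D^{\frac\sigma2-\frac3{16}}d^{\frac5{48}}\le D^{\frac\sigma2-\frac{37}{384}}\le D^{-\sigma},
\]
because $\frac{3\sigma}2=\frac7{76}<\frac{37}{384}$. This proves \eqref{final}.\qed

\section{Proof of Theorem \ref{mean}}\label{msq}

The $c$th term of \eqref{exact} has the form
\begin{equation}\label{term}
v(n,c)\sums_{x\bmod2c}\varepsilon(c,x)\,e\Bigl(-\frac{xn}{2c}\Bigr),\qquad v(n,c)=\Bigl(\frac{24}{cD}\Bigr)^{\frac12}\sinh\Bigl(\frac{\pi\sqrt D}{12c}\Bigr),
\end{equation}
where $\varepsilon(c,x)$ has modulus one and does not depend on $n$.

We use Montgomery's maximal large sieve \cite{Mo}. Let the points $\lambda$ be $\delta$-spaced modulo one, and let $n$ run over an interval of length $H$. Then
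\[
\sum_\lambda\max_y\Bigl|\sum_{n\le y}a_ne(n\lambda)\Bigr|^2\ll(H+\delta^{-1})\sum_n|a_n|^2.
\]
Suppose that $z_\lambda(n)$ has supremum and total variation at most $Z_\lambda$ on the interval. By partial summation and duality,
\begin{equation}\label{maxls}
\sum_n\Bigl|\sum_\lambda z_\lambda(n)e(n\lambda)\Bigr|^2\ll(H+\delta^{-1})\sum_\lambda Z_\lambda^2.
\end{equation}

\subsection{The upper bound}

Let $X<n\le2X$. By \eqref{RW}, the difference between $R(n,\gamma\sqrt n)$ and $-2iD^{-1/2}\cT(2\gamma\sqrt n,1)$ is the sum of the terms \eqref{term} over $\gamma\sqrt n<c\le2\gamma\sqrt n$, weighted by $1-\eta(c/(\gamma\sqrt n)-1)$. This involves $O(X)$ fractions, with $\delta^{-1}\ll X$ and $Z_\lambda\ll X^{-3/4}$. By \eqref{maxls}, the difference has square sum $O(X^{1/2})$.

Next, Proposition~\ref{spec} with $\Delta=1$, Cauchy's inequality and \eqref{untw} give
\[
D^{-1}|\cT(2\gamma\sqrt n,1)|^2\ll d^{-\frac12}w^{-\frac34}\sum_{u\in\cF}\frac{L(\half,u\times\chi_{-d})}{(1+|t_u|)^{10}}.
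\]
The approximate functional equation and Heath-Brown's quadratic large sieve \cite{HB2} give the standard estimate $\sum_{d\le Z}L(\half,u\times\chi_{-d})\ll Z^{1+\ep}(1+|t_u|)^2$. So the sum of the last display over $n$ is
\[
\lle\sum_{w\ge1}w^{-\frac34}\Bigl(\frac X{w^2}\Bigr)^{\frac12}\ll X^{\frac12}.
\]
Adding dyadic ranges proves the mean square bound. The statement about almost all $n$ follows from Chebyshev's inequality.

\subsection{The lower bound}

In this subsection implied constants do not depend on $\gamma$ unless indicated. Let $\gamma$ be small, let $\gamma'=\gamma+\gamma^2$, let $X$ be a large integer in terms of $\gamma$, and put $H=\gamma^{3/2}X$. For $X<n\le X+H$, the quantity
\[
F(n)=R(n,\gamma\sqrt n)-R(n,\gamma'\sqrt n)
\]
is the sum of \eqref{term} over $\gamma\sqrt n<c\le\gamma'\sqrt n$. Let $F_0(n)$ be the corresponding sum over $\gamma\sqrt X<c\le\gamma'\sqrt X$, with $v(n,c)$ replaced by $v(X,c)$.

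The argument of $\sinh$ in \eqref{term} is $\asymp1/\gamma$. It changes by $O(1)$ as $c$ varies, and by $O(\gamma^{1/2})$ as $n$ varies. So all the weights are $\asymp v_0$ for a number $v_0\asymp_\gamma X^{-3/4}$, and $v(n,c)-v(X,c)$ has supremum and variation $O(\gamma^{1/2}v_0)$. All the fractions which occur are $\delta$-spaced, with $\delta^{-1}\ll\gamma^2X=\gamma^{1/2}H$.

The sum $F_0$ involves $\asymp\gamma^3X$ fractions. The mean value theorem of Montgomery and Vaughan \cite{MV} states that $\sum_n|\sum_\lambda z_\lambda e(n\lambda)|^2=(H+O(\delta^{-1}))\sum_\lambda|z_\lambda|^2$. It gives
\[
\sum_n|F_0(n)|^2\asymp\gamma^3XHv_0^2.
\]
The values of $c$ for which the two ranges of summation can differ account for $O(\gamma^{7/2}X)$ fractions. So \eqref{maxls} gives
\[
\sum_n|F(n)-F_0(n)|^2\ll(\gamma^4+\gamma^{\frac72})XHv_0^2.
\]
If $\gamma$ is small enough, we conclude that $\sum_n|F(n)|^2\gg_\gamma X^{1/2}$ for all large $X$. Hence the sum in Theorem~\ref{mean} fails to be $o(X^{1/2})$ for at least one of $\gamma$ and $\gamma'$.\qed

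\begin{thebibliography}{GKZ}

\bibitem[AA]{AA} S. Ahlgren and N. Andersen, \emph{Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), 492--570.

\bibitem[AD]{AD} S. Ahlgren and A. Dunn, \emph{Maass forms and the mock theta function $f(q)$}, Math. Ann. \textbf{374} (2019); arXiv:1806.01187.

\bibitem[AW]{AW} N. Andersen and H. Wu, \emph{Hybrid subconvexity and the partition function}, arXiv:2204.14196.

\bibitem[An]{An} G. E. Andrews, \emph{On the theorems of Watson and Dragonette for Ramanujan's mock theta functions}, Amer. J. Math. \textbf{88} (1966), 454--490.

\bibitem[BC]{BC} S. Bettin and V. Chandee, \emph{Trilinear forms with Kloosterman fractions}, Adv. Math. \textbf{328} (2018), 1234--1262.

\bibitem[BO]{BO} K. Bringmann and K. Ono, \emph{The $f(q)$ mock theta function conjecture and partition ranks}, Invent. Math. \textbf{165} (2006), 243--266.

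\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. \textbf{151} (2000), 1175--1216.

\bibitem[CIS]{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem[Dr]{Dr} L. A. Dragonette, \emph{Some asymptotic formulae for the mock theta series of Ramanujan}, Trans. Amer. Math. Soc. \textbf{72} (1952), 474--500.

\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[DFI]{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bilinear forms with Kloosterman fractions}, Invent. Math. \textbf{128} (1997), 23--43.

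\bibitem[FM]{FM} A. Folsom and R. Masri, \emph{Equidistribution of Heegner points and the partition function}, Math. Ann. \textbf{348} (2010), 289--317.

\bibitem[Ga]{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem[Gu]{Gu} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[HL]{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994), 161--181.

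\bibitem[Ir]{Ir} A. J. Irving, \emph{Average bounds for Kloosterman sums over primes}, Funct. Approx. Comment. Math. \textbf{51} (2014), 221--235.

\bibitem[Iw1]{Iw1} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem[Iw2]{Iw2} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. \textbf{56} (1990), 65--82.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[KS]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[Le]{Le} D. H. Lehmer, \emph{On the series for the partition function}, Trans. Amer. Math. Soc. \textbf{43} (1938), 271--295.

\bibitem[LMY]{LMY} S.-C. Liu, R. Masri and M. P. Young, \emph{Subconvexity and equidistribution of Heegner points in the level aspect}, Compos. Math. \textbf{149} (2013), 1150--1174.

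\bibitem[Ma]{Ma} R. Masri, \emph{Singular moduli and the distribution of partition ranks modulo 2}, Math. Proc. Cambridge Philos. Soc. \textbf{160} (2016), 209--232.

\bibitem[Mo]{Mo} H. L. Montgomery, \emph{Maximal variants of the large sieve}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 805--812.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem[Pa]{Pa} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917.

\bibitem[PY]{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.

\bibitem[Su]{Su} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

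\bibitem[Wh]{Wh} A. L. Whiteman, \emph{A sum connected with the series for the partition function}, Pacific J. Math. \textbf{6} (1956), 159--176.

\bibitem[Y1]{Y1} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. \textbf{19} (2017), 1545--1576.

\bibitem[Y2]{Y2} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.

\bibitem[Zh]{Zh} S.-W. Zhang, \emph{Gross--Zagier formula for $\mathrm{GL}_2$}, Asian J. Math. \textbf{5} (2001), 183--290.

\end{thebibliography}

\end{document}
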